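\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,enumitem,esint,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\JJ}{\mathbf{J}}
\newcommand{\cm}{\mathfrak{c}_m}
\newcommand{\rd}{\,{\rm d}}
\newcommand{\step}[2]{\smallskip\noindent$\bullet~$\textsc{Step #1. }\textit{#2}}
\newcommand{\qed}{\hfill$\square$\par\medskip}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{\textbf{Universal H\"older Exponents\\ for Fast Diffusion and Porous Medium Equations\\ with Weights and Measurable Coefficients.\\ Harnack inequalities through extinction.}}
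\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider bounded nonnegative local solutions to $u_t=\LL u^m$, for any $m>0$, $m\neq1$. The operator $\LL$ is symmetric, in divergence form and independent of time. Its coefficients are measurable, and its weight is doubling, of dimension $n$, and supports a Poincar\'e inequality. Caffarelli-Kohn-Nirenberg weights are included.

We prove that solutions are H\"older continuous in time with an exponent $a(m,n)$ that does not depend on the ellipticity ratio, on the doubling and Poincar\'e constants, or on the solution. In space, they have the H\"older exponent of $\LL$-harmonic functions, capped at $2a(m,n)$. This determines the optimal spatial exponent for every $m$ if the operator is rough enough, and for every operator if $|m-1|\le 1/(10\sqrt n)$. In the very fast diffusion range the best universal exponent satisfies $e^{-Cn/m}\le a\le e^{-cn/m}$ for small $m$. For all $0<m<1$ we also obtain an elliptic Harnack inequality with a universal power, valid up to and including the extinction time.

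The main step is a decay estimate for level sets that uses neither Sobolev nor Poincar\'e inequalities. It rests on an entropy of the adjoint equation, whose solution is then used, at a different speed, as a Harnack chain.
\end{abstract}

\noindent{\sc Keywords. }Fast diffusion with weights; Porous medium equation; Measurable coefficients; Optimal H\"older exponent; Harnack inequalities; Adjoint equation.

\noindent{\sc Mathematics Subject Classification}. 35B45, 35B65, 35K55, 35K65, 35K67.

\small\tableofcontents\normalsize

\section{Introduction}
This paper concerns the interior regularity of bounded nonnegative solutions to
\begin{equation}\label{NDE}\tag{NDE}
u_t=\LL u^m,\qquad \LL f=\varpi^{-1}\,\nabla\cdot\big(\varpi\,A(x)\nabla f\big),\qquad m>0,\ m\ne1,
\end{equation}
where $\varpi(x)$ is a weight on $\RR^N$ and $A(x)$ is a measurable, symmetric, uniformly elliptic matrix. We call the pair $(\varpi,A)$ a \emph{medium}. After a change of variables, \eqref{NDE} contains the equation with Caffarelli-Kohn-Nirenberg weights
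\begin{equation}\label{WFDE}\tag{WFDE}
u_t=|x|^\gamma\nabla\cdot\big(|x|^{-\beta}\nabla u^m\big),\qquad \gamma<N,\quad \gamma-2<\beta\le\tfrac{N-2}{N}\gamma .
\end{equation}

H\"older continuity goes back to Caffarelli and Friedman \cite{CF} for the porous medium equation, and to DiBenedetto and Friedman \cite{DF} for measurable coefficients. The monograph \cite{DGVbook} covers both $m>1$ and $m<1$. In the very fast diffusion range the Harnack constant has to depend on the solution, see \cite{BV,DGV,FV}. For \eqref{WFDE}, Bonforte and Simonov \cite{BS} proved Harnack and H\"older estimates with computable constants. Their estimates hold within the minimal life time of the solution, their exponent depends on the weights and on a quotient $H_p$ of norms of the datum, and they point out that the optimal exponent is unknown.

A solution can be rough for two reasons. The first is the medium. Positive harmonic functions give stationary solutions, and their H\"older exponent tends to zero with the ellipticity, see \cite{PS} and the recent \cite{Gu}. The second is the degeneracy at $u=0$. Even for the Laplacian it produces anomalous exponents, namely those of the focusing solutions of Aronson and Graveleau \cite{AG} and of the vanishing solutions of King \cite{K} and Peletier and Zhang \cite{PZ}. Proofs by reduction of oscillation mix the two effects, so the exponent they give, in time as well as in space, depends on all the constants of the medium.

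For $m=1$ the medium has no effect on time regularity, by analyticity of the semigroup \cite{Da}. For $m\neq1$ the B\'enilan-Crandall inequality \cite{BC} is also independent of the medium, but it is one-sided and requires boundary conditions. For the Laplacian, Bernstein's method gives explicit exponents, as in B\'enilan's estimate for $(m-1)^2(N-1)<1$ \cite{Be}; see also \cite{Ar,AMU}. That method differentiates the coefficients. Time independence of the coefficients is exploited for $p$-Laplace equations in \cite{LZ}, with exponents that depend on the data. To our knowledge, no exponent independent of the ellipticity was known for \eqref{NDE} in the porous medium range or in the whole very fast diffusion range.

\medskip
\noindent\textbf{Ideas of the main results and organization of the paper. }We show that the two sources of roughness do not compound. In simplified form our main result reads
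\[
|u(x,t)-u(y,t')|\le\kappa\big(|x-y|^{\alpha\wedge 2a}+|t-t'|^{a}\big).
\]
Here $\alpha$ is the H\"older exponent of $\LL$-harmonic functions, and $a$ depends only on $m$ and on the dimension $n$ of the weight. Apart from $\alpha$ and $n$, the medium enters only through the constant $\kappa$.

The proof has to do without the Sobolev and Poincar\'e constants at every step that is iterated. In Part I we prove, with no functional inequality, that near a degeneracy the set where $u$ is still large has measure smaller than any prescribed power of the time scale. To do so we pair $u$ with a power $\rho^{1/(1+\delta)}$ of a solution $\rho$ to the adjoint linearized equation. The pairing decreases if $\rho$ spreads, and also if $u$ varies on the region seen by $\rho$. We show that one of the two must occur in every window of time scales. Indeed, if $\rho$ spreads little, it provides a cheap path to the region where $u$ is small. Since the medium is static, that path can be followed at other times and at another speed, and Moser's logarithmic inequality along it forces $u$ to vary.

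In Part II the Sobolev inequality is used once, to turn the measure estimate into a pointwise bound, and we prove the complementary lower bounds. Part III derives the Harnack and H\"older estimates. The Appendices treat the nondegenerate regime and an example.

Several ingredients are classical: Nash's entropy \cite{N}, Moser's logarithmic test function \cite{M}, and the use of the adjoint equation as in \cite{E}. Lower bounds for heat flows that need no Poincar\'e inequality appear in \cite{HR}. The combination of Green operator and time monotonicity in Part II is in the spirit of \cite{BV2}.

\subsection{Precise statement of the main results}
Let $\rd\mu=\varpi\rd x$ and let $n\ge3$ be a real number. A \emph{medium of dimension $n$} satisfies, for all $x\in\RR^N$, all $0<r<R$, all balls $B$ of radius $R$ and all smooth $f$,
\begin{equation}\label{H}\tag{H}
\mu(B_R(x))\le C_D\Big(\frac Rr\Big)^n\mu(B_r(x)),\qquad
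\int_B|f-f_B|^2\rd\mu\le C_PR^2\int_B|\nabla f|^2\rd\mu,\qquad \lambda_0\le A\le\lambda_1 .
\end{equation}
The spaces $H^1$ and $H^1_0$ are those of \cite{HKM}. From now on we write $\langle\xi,\xi'\rangle=A(x)\xi\cdot\xi'$, and lengths of gradients refer to this product. We say that \eqref{Ea} holds, for some $\alpha\in(0,1]$, if
\begin{equation}\label{Ea}\tag{E$_\alpha$}
\osc_{B_r(x)}h\le C_E\,(r/R)^\alpha\osc_{B_R(x)}h\qquad\text{whenever }\LL h=0\text{ in }B_R(x)\text{ and }r<R.
\end{equation}
Every medium satisfies \eqref{Ea} for some $\alpha>0$ \cite{HKM}.

\medskip
\noindent\textbf{Solutions and constants. }As in \cite{BS} we work with local strong solutions. Thus $u\ge0$ is bounded, $u\in C_tL^1_{\rm loc}$, $u_t\in L^1_{\rm loc}$, $u^m\in L^2_{\rm loc}H^1_{\rm loc}$, and $\int u_t\psi\rd\mu+\int\langle\nabla u^m,\nabla\psi\rangle\rd\mu=0$ for a.e.\ $t$ and all bounded, compactly supported $\psi\in H^1$.

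The letters $C,c$ denote \emph{absolute} positive constants. The letter $\kappa\ge1$ denotes constants that may depend on $m,n,N$, on the constants in \eqref{H} and \eqref{Ea}, and on auxiliary exponents, but never on $u$. We set
\[
\cm=\frac1m\quad\text{if }m<1,\qquad \cm=1+\log m\quad\text{if }m>1 .
\]

\begin{thm}[Universal H\"older Continuity]\label{thm.holder}
For all $m>0$, $m\neq1$, and $n\ge3$ there is $a=a(m,n)\in(0,1)$, with
\begin{equation}\label{a.bounds}
a\ge e^{-Cn\cm},\qquad\text{and}\qquad a\ge\frac12\quad\text{if}\quad|m-1|\le\frac1{10\sqrt n},
\end{equation}
such that the following holds in every medium of dimension $n$ satisfying \eqref{Ea}. Let $0\le u\le M$ be a local strong solution to \eqref{NDE} in $B_{8R}(x_0)\times(t_0-8\Theta,t_0]$, where $\Theta=M^{1-m}R^2$. Then $u$ has a continuous representative, and for all $x,y\in B_R(x_0)$ and $t,t'\in[t_0-\Theta,t_0]$
\begin{equation}\label{holder}
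|u(x,t)-u(y,t')|\le\kappa M\left[\Big(\frac{|x-y|}R\Big)^{\alpha\wedge2a}+\Big(\frac{|t-t'|}\Theta\Big)^{a}\right].
\end{equation}
\end{thm}

\begin{cor}[Optimal Spatial Exponent]\label{cor.opt}
Let $0<\alpha\le1\wedge2a(m,n)$. In a medium of dimension $n$, estimate \eqref{holder} holds with spatial exponent $\alpha$, for all solutions and all cylinders, if and only if \eqref{Ea} holds. If $|m-1|\le1/(10\sqrt n)$, this applies to every $\alpha\in(0,1]$.
\end{cor}

\begin{thm}[Harnack Inequalities]\label{thm.harnack}
There is $\vartheta=\vartheta(m,n)\ge e^{-Cn\cm}$ such that, for $u$ as in Theorem \ref{thm.holder},
\begin{align}
\sup_{B_R(x_0)}\frac{u(\cdot,t_0)}M&\le\kappa\left(\inf_{B_R(x_0)}\frac{u(\cdot,t_0)}M\right)^{(1-m)\vartheta}&&\text{if }m<1,\label{harnack.f}\\
\frac{u^m(x_0,t_0)}{M^m}&\le\kappa\left(\frac1\Theta\int_{t_0-2\Theta}^{t_0}\frac{u^m(x_0,t)}{M^m}\rd t\right)^{\vartheta}&&\text{if }m>1.\label{harnack.p}
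\end{align}
\end{thm}

\begin{thm}[Sharpness]\label{thm.sharp}
There are absolute constants $m_0,c_0>0$ with the following property. Let $m\le m_0$, $n\ge N\ge3$, $\varpi=|x|^{n-N}$ and $A=I$. Then \eqref{NDE} has a positive solution on $\RR^N\times(-\infty,0)$ with
\[
\sup_xu(x,t)=u(0,t)=|t|^{\mathsf a},\qquad\mathsf a=e^{-c_0n/m}.
\]
Hence, for $m\le m_0$, the best exponent in Theorem \ref{thm.holder} lies between $e^{-Cn/m}$ and $e^{-c_0n/m}$.
\end{thm}

\begin{rem}\rm
\begin{enumerate}[label=(\roman*),leftmargin=*]\itemsep1pt
\item No life time restricts $t_0$ in \eqref{holder} or \eqref{harnack.f}. If $m<1$ and $u$ vanishes at time $T$, it is locally $O((T-t)^a)$. If $m>1$, a point that is empty at time $T$ fills no faster than $(t-T)^a$. These rates are uniform over all media of dimension $n$.
\item Let $\sigma=2+\beta-\gamma$ and $N\ge3$. As in \cite{DEL}, the variable $y=|x|^{\sigma/2-1}x$ turns \eqref{WFDE} into \eqref{NDE} with $\varpi=|y|^{n-N}$ and $n=2(N-\gamma)/\sigma\ge N$. The matrix $A$ has radial eigenvalue $\sigma^2/4$ and tangential eigenvalue $1$, and \eqref{H} holds by \cite[Chapter 15]{HKM}. So the time exponent depends on $(\gamma,\beta)$ only through $n$, and does not depend on $H_p$.
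\item In the same example $|y|^{l-1}y_1$ is harmonic when $\sigma^2l(l+n-2)=4(N-1)$ and $l>0$. If $\sigma\to\infty$ with $n$ fixed, then $l\to0$ while $a$ does not change. So for every $m$ there are weights whose optimal exponent is given by Corollary \ref{cor.opt}.
\end{enumerate}
\end{rem}

\subsection{Possible generalizations and open questions}
We do not determine the exact value of the best $a(m,n)$. It is natural to guess that it is given by the radial self-similar solutions of \cite{AG,K,PZ}, that is, that the Euclidean medium is the worst one. Theorem \ref{thm.sharp} confirms this only at the level of the order of $\log a$, for small $m$. For large $m$ we prove $a\ge m^{-Cn}$. Some negative power of $m$ is necessary, as the Barenblatt solution shows, but we do not identify it. The bound $e^{-Cn\cm}$ is not meant to be efficient when $m$ is close to $1$.

Part I uses only the symmetry and the chain rule of the energy form, so we expect the method to extend to manifolds and to strongly local Dirichlet spaces. Time independence of the medium is used in an essential way.

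\subsection{Weighted inequalities and classical tools}
Write $Q_r=B_r\times(-r^2,0]$, and let $\dv_\mu$ be the divergence associated with $\mu$ and $A$, so that $\LL=\dv_\mu\nabla$. Under \eqref{H} the local Sobolev inequality holds with exponent $2n/(n-2)$ \cite{SC}. We use the following known facts.
\begin{enumerate}[label=(T\arabic*),leftmargin=*]\itemsep1pt
\item Let $f\ge0$ be bounded with $f_t\le\dv_\mu(D\nabla f)$ in $Q_r$, where $D(x,t)$ is measurable and $k\le D/m\le1/k$. Then $\sup_{Q_{r/2}}f^2\le\kappa k^{-n-2}\fint_{Q_r}f^2$. This is Moser's iteration \cite{M,SC}: the first step costs $k^{-2-2/n}$, and the iteration raises this to the power $n/2$.
\item If $f_t=\dv_\mu(D\nabla f)$ in $Q_r$, then $\osc_{Q_{\theta r}}f\le\kappa\theta^{\alpha_0}(\fint_{Q_r}f^2)^{1/2}$ for $\theta\le1/2$. Here $\kappa$ and $\alpha_0>0$ depend also on the upper and lower bounds of $D$ \cite{St}.
\item Let $\mathsf G$ be the inverse of $-\LL$ on $H^1_0(B_R)$. For $f\ge0$,
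\[
\mathsf Gf\le\kappa R^2\sup f,\qquad\inf_{B_{5R/6}}\mathsf Gf\ge\frac{R^2}{\kappa\,\mu(B_R)}\int_{B_{5R/6}}f\rd\mu .
\]
If $f\ge0$ and $|\LL f|\le1$ in $B_{2r}$, then $f$ is continuous and $\sup_{B_r}f\le\kappa(\inf_{B_r}f+r^2)$. These follow from the elliptic theory in \cite{HKM}.
\item For bounded nonnegative data at time $t_*$, the homogeneous Dirichlet problem for \eqref{NDE} in $B_R$ has a strong solution $\underline u$. It lies below any nonnegative strong solution with larger data. The function $(t-t_*)^{1/(m-1)}\underline u$ is nondecreasing in $t$ if $m>1$, and nonincreasing if $m<1$. See \cite{BC} and \cite[Chapters 8 and 10]{V}; the proofs use only the Dirichlet form.
\end{enumerate}

The function $M^{-1}u(x_0+Rx,t_0+\Theta t)$ solves \eqref{NDE} in a medium with the same constants. So in Parts I and II we assume
\[
0\le u\le1\ \text{ in }\ Q=B_4\times(-4,0],\qquad\mu(B_4)=1 .
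\]
We write $U=u^m$, $\overline m=m\vee1$ and $P=u^{\overline m}$. For $m>1$ we also set
\[
w(t)=\int_{-2}^tU\rd t',\qquad\text{so that}\qquad\LL w(t)=u(t)-u(-2).
\]

\section{Part I. Measure estimates without functional inequalities}
We call $(q,s)$ a \emph{decay pair} if the following holds for every solution. Let $\tau_*,k\in(0,1)$, $t_0\in[-\tau_*,0]$ and $E\subset B_1\cap\{P(t_0)>k\}$. Assume that
\begin{equation}\label{small}
\int_{B_2}u(0)\rd\mu\le\tau_*^{q+1}\quad\text{if }m<1,\qquad\qquad w(t_0)\le\tau_*\ \text{ on }E\quad\text{if }m>1 .
\end{equation}
Then
\begin{equation}\label{decay}
\mu(E)\le\kappa\,\tau_*^q\,k^{-s}.
\end{equation}

\begin{thm}\label{thm.decay}
For every $q\ge1$ there is a decay pair $(q,s)$ with $s=s(m,q)\le e^{Cq\cm}$. If $|m-1|\le1/(10\sqrt n)$, then $(20n,22n+2)$ is a decay pair. In both cases the constant in \eqref{decay} depends only on $m$, $q$ and $\lambda_1$.
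\end{thm}

In this Part, $\kappa$ depends only on $m,q,\lambda_1$. The first statement is proved in Subsections \ref{ss.functional}--\ref{ss.end} and the second in Subsection \ref{ss.near}.

\subsection{The adjoint equation and the entropy}\label{ss.functional}
\noindent\textbf{Parameters. }Two large absolute constants $K_0$ and $C_0$ will be fixed, in this order. Set
\[
K=\begin{cases}K_0/m,&m<1,\\K_0m^4,&m>1,\end{cases}\qquad
\eta=e^{-C_0q\cm},\qquad\delta=\frac\eta{4q\log K},\qquad
\varepsilon=\begin{cases}0,&m<1,\\\eta/\sqrt K,&m>1.\end{cases}
\]
We shall prove \eqref{decay} with $s=q+2/\delta$. We may assume $\mu(E)\ge\tau_*^q$ and $\tau_*<k$, since otherwise \eqref{decay} is trivial. Put
\[
\tau_0=\tau_*,\quad T=0\quad\text{if }m<1,\qquad\qquad\tau_0=\tau_*/k,\quad T=t_0+\tau_0\quad\text{if }m>1.
\]
Times will also be labelled by $\tau=T-t$, and we write $t_i=T-\tau_i$ for $i=1,2$. Let $\ell_0=\tau_0\wedge(k/2)$.

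\medskip
\noindent\textbf{The linear operator. }Let $\zeta=(2-|x|)_+\wedge1$ and $L=2+2/\delta$. Set $\rd\nu=\zeta^L\rd\mu$ and $\bb=\nabla\log\zeta^L$, so that $\int|\bb|^L\rd\nu\le\kappa$. Until the end of Subsection \ref{ss.end}, space integrals are taken with respect to $\nu$. Let $H$ be the space of $f\in H^1_{\rm loc}(B_2)$ with $\int(f^2+|\nabla f|^2)<\infty$. It contains the constants. Let $\dv$ be the corresponding divergence, so that $\dv\nabla f=\LL f+\langle\bb,\nabla f\rangle$. Define
\[
D=m\,(P\vee\ell_0)^{(m-1)/\overline m},\qquad\HH f=\partial_tf-\dv(D\nabla f).
\]
The coefficient $D$ lies between two positive constants, and $D=mu^{m-1}$ on $\{P>\ell_0\}$.

Let $\rho$ be the variational solution, with values in $H$, to
\[
\partial_t\rho+\dv(D\nabla\rho)=0\quad\text{for }T-1<t<t_0,\qquad\rho(t_0)=\tfrac12\big(1+\mu(E)^{-1}\mathbf 1_E\big).
\]
Then $1/2\le\rho\le1/\mu(E)$ and $\int\rho\le1$. The function $\varphi=\rho^{1/(1+\delta)}$ satisfies
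\begin{equation}\label{phi}
\partial_t\varphi+\dv(D\nabla\varphi)=-\delta D\varphi|\nabla\log\varphi|^2,\qquad\int\varphi\le\|\varphi\|_{1+\delta}\le1 .
\end{equation}
The functions that we differentiate in time are bounded, lie in $L^2_tH$, and have time derivative in $L^2_tH'+L^1$. The usual chain and product rules hold in this class.

\medskip
\noindent\textbf{The entropy. }Let $\omega=\varepsilon w/\tau$ if $m>1$ and $\omega=0$ if $m<1$. Set
\[
S=P+\omega,\qquad v=\log P,\qquad z=\log\frac SP\ge0,\qquad\Phi=\frac{(P-\ell_0)_+^3}{S},\qquad\MM(\tau)=\int\varphi\,\Phi\,\Big|_{t=T-\tau}\le1 .
\]
On $\{P>\ell_0\}$ define
\[
\DD=\delta D|\nabla\log\varphi|^2+D\big(|\nabla v|^2+|\nabla z|^2+|\bb|^2\big)+\frac1\tau\Big(\frac{\omega+\varepsilon D\,u(-2)}S+\mathcal R\Big),
\]
where $\mathcal R=u(0)/u$ if $m<1$ and $\mathcal R=m\varepsilon$ if $m>1$. Put $\QQ(\tau)=\int\varphi\Phi\DD$ at time $T-\tau$.

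\begin{lem}[Entropy inequality]\label{lem.entropy}
For a.e.\ $\tau\in(\tau_0,1)$,
\begin{equation}\label{entropy}
\MM'(\tau)\ge c\,\QQ(\tau)-\frac{Cm\varepsilon}\tau\MM(\tau)-\kappa-\frac{C\tau_0}\tau .
\end{equation}
If $m<1$, we also have $\MM'\ge-\kappa$ on the whole interval $(-t_0,1)$.
\end{lem}
\noindent\textbf{Proof. }Let $\theta=1-1/\overline m\in[0,1)$. On $\{P>\ell_0\}$ the equations for $u$ and $w$ give
\[
\HH P=-D\langle\theta\nabla v+\bb,\nabla P\rangle,\qquad\HH\omega=\frac G\tau-D\langle\theta\nabla v+\bb,\nabla\omega\rangle,
\]
where $G=\omega+\varepsilon Du(-2)-\varepsilon(m-1)P$. For $m>1$ we have used $Du=mP$ and $\nabla D=\theta D\nabla v$. Therefore
\begin{equation}\label{vz}
\HH v=D\big((1-\theta)|\nabla v|^2-\langle\bb,\nabla v\rangle\big),\qquad
\HH z=\frac G{\tau S}+D\big(|\nabla z|^2+\langle(2-\theta)\nabla v-\bb,\nabla z\rangle\big).
\end{equation}
We have $\nabla\log\Phi=g\nabla v-\nabla z$, where $g=3P/(P-\ell_0)-1\ge2$ and $\rd g/\rd v=-(g+1)(g-2)/3$. Since $\HH\Phi/\Phi=\HH\log\Phi-D|\nabla\log\Phi|^2$, we find
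\[
\frac{\HH\Phi}\Phi=-\frac G{\tau S}-D\,\mathsf q-D\langle\bb,g\nabla v-\nabla z\rangle,
\]
\[
\mathsf q=\Big(\tfrac23(g^2-g+1)+\theta g\Big)|\nabla v|^2-(2g-2+\theta)\langle\nabla v,\nabla z\rangle+2|\nabla z|^2 .
\]
Because $(2g-2+\theta)^2\le4(g^2-g+1)$, the middle term is at most $\frac47(g^2-g+1)|\nabla v|^2+\frac74|\nabla z|^2$ in absolute value. Hence $\mathsf q\ge\frac1{14}g^2|\nabla v|^2+\frac14|\nabla z|^2$. Using \eqref{phi} and Young's inequality,
\[
\frac{\rd}{\rd t}\int\varphi\Phi=\int\varphi\big(\HH\Phi-\delta D\Phi|\nabla\log\varphi|^2\big)\le-c\,\QQ+C\int\varphi\Phi\Big(D|\bb|^2+\frac{\mathcal R}\tau\Big).
\]
Since $\Phi D\le m$, H\"older's inequality gives $\int\varphi\Phi D|\bb|^2\le m\|\varphi\|_{1+\delta}\|\bb\|_L^2\le\kappa$. If $m>1$, then $\int\varphi\Phi\mathcal R=m\varepsilon\MM$. If $m<1$, then $\Phi\le u$, and \eqref{small} gives $\int\varphi\Phi\mathcal R\le\mu(E)^{-1}\tau_*^{q+1}\le\tau_0$. This proves \eqref{entropy}.

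For $m<1$ we have $G=0$, and $\mathcal R$ was only added and subtracted. Omitting it gives the last claim.\qed

\subsection{The entropy drops in every window of scales}
The next lemma is the heart of the paper.

\begin{lem}\label{lem.window}
There is $\kappa_1=\kappa_1(m,q,\lambda_1)$ such that, for $\tau_0\le\tau\le K^{-2}$,
\[
\MM(\tau)\le\max\Big\{\frac{\MM(K^2\tau)}{1+\eta},\ \kappa_1\tau\Big\}.
\]
\end{lem}
\noindent\textbf{Proof. }Write $\MM_0=\MM(\tau)$. Suppose for contradiction that $\MM_0>\kappa_1\tau$ and $\MM(K^2\tau)<(1+\eta)\MM_0$.

\step{1}{The dissipation is small.} Let $\MM^*$ be the maximum of $\MM$ on $[\tau,K^2\tau]$. For $m>1$ we have $m\varepsilon\log K\le\eta K^{-1/4}\log K$. So if $K_0$ and $\kappa_1$ are large, \eqref{entropy} gives
\[
\MM(\tau')+c\int_{\tau'}^{\tau''}\QQ\le\MM(\tau'')+\frac\eta8(\MM^*+\MM_0)\qquad\text{for }\tau\le\tau'\le\tau''\le K^2\tau .
\]
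Taking $\tau''=K^2\tau$ shows that $\MM^*\le2\MM_0$. It follows that
\begin{equation}\label{step1}
\MM\ge\MM_0/2\ \text{ on }[\tau,K^2\tau],\qquad\int_\tau^{K^2\tau}\QQ\le C\eta\MM_0 .
\end{equation}

\step{2}{Choice of a time and of a level.} For $\tau_1\in[\tau,K\tau]$ and $F\ge0$ set
\[
[F]=\tau_1\int F\,\Big|_{t_1}+\int_{\tau_1}^{K\tau_1}\mathsf m(\tau')\int F\,\Big|_{T-\tau'}\rd\tau',\qquad
\mathsf m(\tau')=1+\sqrt{\frac{\tau'}{K\tau_1}}\,\log K .
\]
Average over $\tau_1$ with the probability measure $\rd\tau_1/(\tau_1\log K)$. By Fubini's theorem the average of $[\varphi\Phi\DD]$ is at most $4\int_\tau^{K^2\tau}\QQ$. We fix $\tau_1$ with $[\varphi\Phi\DD]\le C\eta\MM_0$.

Fix a smooth $0\le\psi\le1$, equal to $1$ on $[-1,1]$ and supported in $(-2,2)$. For integers $j$ with $e^{j-2}\ge2\ell_0$ let
\[
\chi_j=\psi(v-j)^2\,\psi(z)^2,\qquad\Sigma_j=\{|v-j|<2,\ z<2\}.
\]
Each point lies in at most four of the sets $\Sigma_j$, and $\Phi$ is comparable to $e^{2j}$ on $\Sigma_j$. Hence $\sum_je^{2j}[\varphi\DD\mathbf 1_{\Sigma_j}]\le C\eta\MM_0$.

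At time $t_1$, the set $\{z>1\}$ contributes at most $2\tau_1\QQ(\tau_1)\le C\eta\MM_0$ to $\MM(\tau_1)$, because $\omega/S>1/2$ there. The set $\{P<15\ell_0\}$ contributes at most $C\ell_0^2\le C\MM_0/\kappa_1$. At all other points some $\chi_j$ equals $1$. By \eqref{step1}, $\sum_je^{2j}\int\varphi\chi_j|_{t_1}\ge c\MM_0$.

So there is an index $j$ with $[\varphi\DD\mathbf 1_{\Sigma_j}]\le C\eta\int\varphi\chi_j|_{t_1}$ and with a positive right-hand side. We drop $j$ from $\chi_j$ and $\Sigma_j$, and set $\varrho=\varphi\chi$. Multiplying $\varphi$ by a constant changes neither $\DD$ nor the equation in \eqref{phi}, so we may assume
\begin{equation}\label{class}
\int\varrho(t_1)=1,\qquad[\varphi\DD\mathbf 1_\Sigma]\le C\eta .
\end{equation}
On $\Sigma$, $D$ is comparable, with absolute constants, to the number $\overline D=m\,e^{j(m-1)/\overline m}$. By \eqref{phi},
\begin{equation}\label{rho}
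\partial_t\varrho=-\dv\JJ+\mathsf r,\qquad\JJ=D(\chi\nabla\varphi-\varphi\nabla\chi),\qquad\mathsf r=\varphi\big(\HH\chi-\delta D\chi|\nabla\log\varphi|^2\big).
\end{equation}
By \eqref{vz} we have $|\HH\chi|\le C\DD\mathbf 1_\Sigma$. Also $|\nabla\chi|^2\le C\chi(|\nabla v|^2+|\nabla z|^2)$.

Let $J=[T-K\tau_1,t_1]$, let $\iint$ denote integration over $B_2\times J$, and set
\[
\II(t)=\int\overline D\,\Big(\frac{|\nabla\varrho|^2}\varrho+\varrho|\bb|^2\Big)+\int\frac{|\JJ|^2}{\overline D\varrho}\ \le\ \frac C\delta\int\varphi\DD\mathbf 1_\Sigma .
\]
Since $\eta/\delta=4q\log K$, \eqref{class} gives
\begin{equation}\label{budget}
\iint|\mathsf r|+\iint\varphi D\big(|\nabla v|^2+|\nabla z|^2+|\bb|^2\big)\mathbf 1_\Sigma\le C\eta,\qquad\int_J\mathsf m\,\II\rd t\le Cq\log K .
\end{equation}

\step{3}{A cheap path to the region where $u$ is small.} We claim that there are a time $t_2\in J$, $t_2<t_1$, and a map $\varsigma:[t_2,t_1]\to J$, made of at most two bi-Lipschitz pieces, with $\varsigma(t_1)=t_1$ and
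\begin{equation}\label{path}
\int_{\{\chi(t_2)>0\}}\varrho(\varsigma(t_2))\le\frac14,\qquad\int_{t_2}^{t_1}(1+\dot\varsigma^2)\,\II(\varsigma)\rd t\le CK_0\,q\,\cm .
\end{equation}
Let $\ell=e^{j-2}$, so that $\{\chi>0\}\subset\{P>\ell\}$.

\smallskip
\noindent\textit{Case $m>1$.} By \eqref{class}, $\int\varrho\,\omega/S\le C\eta$ at time $t_1$. Since $S\le C\ell$ on $\Sigma$, this means that $\int\varrho(t_1)w(t_1)\le C\sqrt K\tau_1\ell$. Now $w(t_1)\ge\int_JP\rd t$. So there is $\tau_2\in[K\tau_1/2,K\tau_1]$ with
\[
\int_{\{P(t_2)>\ell\}}\varrho(t_1)\le C/\sqrt K\le1/4 ,
\]
provided $K_0$ is large. Take $\varsigma(t)=\max\{t,\,t_1+t_2-t\}$. Then $\varsigma(t_2)=t_1$ and $|\dot\varsigma|=1$, and \eqref{path} follows from \eqref{budget}.

\smallskip
\noindent\textit{Case $m<1$.} Here $T=0$. Take $t_2=-2\tau_1$ and
\[
W=\int_{t_2}^0(u\wedge\ell)^m\rd t,\qquad0\le W\le\overline W:=2\tau_1\ell^m .
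\]
The function $u\wedge\ell$ is a supersolution. Integrating in time, we get for bounded $0\le\phi\in H$
\begin{equation}\label{super}
\int\langle\nabla W,\nabla\phi+\phi\bb\rangle\ge\int\big(u(t_2)\wedge\ell-u(0)\big)\phi .
\end{equation}
We take $C_0$ so large that $K\eta\le1$ and $\eta q\log K\le1$. The term $\mathcal R/\tau$ in \eqref{class} gives
\[
\iint D\varrho\,u(0)\le Cm\ell^mK\tau_1\eta\le C\overline W .
\]
Use $\phi=\varrho(t)(\overline W-W)$ in \eqref{super}. Young's inequality gives
\[
\int\varrho|\nabla W|^2\le2\overline W^2\int\Big(\frac{|\nabla\varrho|^2}\varrho+\varrho|\bb|^2\Big)+2\overline W\int\varrho\,u(0).
\]
Multiplying by $\overline D$ and integrating over $J$, we obtain
\begin{equation}\label{cacc}
\iint D\varrho|\nabla W|^2\le C\overline W^2q\log K .
\end{equation}
Next use $\phi=D\varrho(t)$ in \eqref{super}. We have
\[
\nabla(D\varrho)+D\varrho\bb=\JJ+\mathbf e,\qquad\mathbf e=\varrho\nabla D+2D\varphi\nabla\chi+D\varrho\bb,\qquad|\mathbf e|\le CD\sqrt{\varphi\varrho}\,(|\nabla v|+|\bb|).
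\]
By \eqref{rho}, $\int\langle\JJ,\nabla W\rangle=\frac{\rd}{\rd t}\int\varrho W-\int\mathsf rW$. Integrating over $J$ and using \eqref{budget} and \eqref{cacc},
\[
\iint D\varrho\,\big(u(t_2)\wedge\ell\big)\le C\overline W\big(1+\sqrt{\eta q\log K}\big)\le C\tau_1\ell^m .
\]
Since $D\ell\ge c\,m\ell^m$ on $\Sigma$, it follows that
\[
\int_J\int_{\{u(t_2)>\ell\}}\varrho(t)\rd t\le\frac{C\tau_1}m=\frac{CK\tau_1}{K_0}.
\]
The constant $C$ does not depend on $K_0$. So for $K_0$ large there is $\tau_3\in[K\tau_1/2,K\tau_1]$ with $\int_{\{u(t_2)>\ell\}}\varrho(-\tau_3)\le1/4$.

Let $\sqrt{-\varsigma}$ be the affine function of $t$ that equals $\sqrt{\tau_1}$ at $t_1$ and $\sqrt{\tau_3}$ at $t_2$. Then
\[
1\le|\dot\varsigma|=\frac{2\sqrt{|\varsigma|}\,(\sqrt{\tau_3}-\sqrt{\tau_1})}{\tau_1}\le\frac{2K}{\log K}\,\mathsf m(|\varsigma|).
\]
By a change of variable and \eqref{budget}, the second integral in \eqref{path} is at most $CKq=CK_0q/m$. This proves the claim, and $K_0$ is now fixed.

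\step{4}{The logarithmic inequality along the path.} Let $\widehat D=D$ on $\Sigma$ and $\widehat D=\overline D$ elsewhere. Thus $\widehat D$ is comparable to $\overline D$ everywhere. Let $0\le f\le1$ be the variational solution to
\[
\partial_tf=\dv(\widehat D\nabla f)\quad\text{on }(t_2,t_1),\qquad f(t_2)=\mathbf 1_{\{\chi(t_2)=0\}} .
\]
We estimate $f(t_1)$ from above and from below.

For the upper bound, note that $\JJ-D\nabla\varrho=-2D\varphi\nabla\chi$. By \eqref{rho},
\[
\frac{\rd}{\rd t}\int\varrho f^2=-2\int D\varrho|\nabla f|^2-4\int D\varphi f\langle\nabla\chi,\nabla f\rangle+\int\mathsf rf^2\le2\int D\varphi\frac{|\nabla\chi|^2}\chi+\int|\mathsf r| .
\]
Since $\varrho f=0$ at $t_2$, \eqref{budget} gives $\int\varrho f^2\le C\eta$ at $t_1$. Put $F=f+\sqrt\eta$. By Jensen's inequality,
\begin{equation}\label{up}
\int\varrho(t_1)\log F(t_1)\le C-\tfrac12\log(1/\eta).
\end{equation}

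For the lower bound, we test the equation for $F$ at time $t$ with $\varrho(\varsigma(t))/F$. This is possible at the cost recorded in $\II$ because $A$ and $\nu$ are the same at times $t$ and $\varsigma(t)$. With $\varrho,\JJ,\mathsf r$ evaluated at $\varsigma(t)$,
\begin{align*}
\frac{\rd}{\rd t}\int\varrho\log F&=\int\widehat D\big(\varrho|\nabla\log F|^2-\langle\nabla\varrho,\nabla\log F\rangle\big)+\dot\varsigma\int\big(\langle\JJ,\nabla\log F\rangle+\mathsf r\log F\big)\\
&\ge-C(1+\dot\varsigma^2)\,\II(\varsigma)-|\dot\varsigma|\log(1/\eta)\int|\mathsf r| .
\end{align*}
At time $t_2$, $\log F\ge0$ on $\{\chi(t_2)=0\}$ and $\log F=-\frac12\log(1/\eta)$ elsewhere. Integrating, and using \eqref{path} and \eqref{budget},
\begin{equation}\label{down}
\int\varrho(t_1)\log F(t_1)\ge-\tfrac18\log(1/\eta)-CK_0\,q\,\cm .
\end{equation}
Together, \eqref{up} and \eqref{down} give $\frac38C_0\,q\,\cm\le CK_0\,q\,\cm$. This is false if $C_0$ is large.\qed

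\subsection{Proof of the first part of Theorem \ref{thm.decay}}\label{ss.end}
By the choice of $\delta$ we have $1+\eta\ge e^{\eta/2}=K^{2q\delta}$, and $q\delta\le1$. Apply Lemma \ref{lem.window} at $\tau=K^{2i}\tau_0$, for $i=0,1,\dots$, as long as $K^2\tau\le1$. Since $\MM\le1$, we get $\MM(\tau_0)\le\kappa\tau_0^{q\delta}$.

If $m>1$, then $\tau_0$ is the label of $t_0$. If $m<1$, the last claim of Lemma \ref{lem.entropy} carries the bound forward to $t_0$. In both cases
\[
\int\varphi\Phi\,\Big|_{t_0}\le\kappa\tau_0^{q\delta}.
\]
On $E$ we have $P>k\ge2\ell_0$ and $\omega\le k$, so $\Phi\ge k^2/16$. Also $\varphi(t_0)\ge\frac12\mu(E)^{-1/(1+\delta)}$ and $\zeta=1$ there. Hence $k^2\mu(E)^\delta\le\kappa\tau_0^{q\delta}$. This gives \eqref{decay} with $s=q+2/\delta\le e^{Cq\cm}$.\qed

\subsection{Exponents close to one: proof of the second part}\label{ss.near}
Integrals are again taken with respect to $\mu$. Let $q=20n$, $p=22n$ and $\Lambda=p+1/m\le22n+2$. Set
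\[
W=\tau_*+\int_{-2}^tU\quad\text{if }m>1,\qquad\qquad W=\tau_*+\int_t^0U\quad\text{if }m<1 .
\]
Let $0\le\xi\le1$ be a Lipschitz cutoff in $B_2\times[-2,0]$. We take it equal to $1$ on $B_1\times[-1,0]$ and equal to $0$ on the parabolic boundary. Put
\[
Z=\int U^\Lambda W^{-q}\xi^{2q+2},\qquad Y=\int U^{\Lambda+1}W^{-q-1}\xi^{2q+2},\qquad\Gamma=U^{p+1}W^{-q}\xi^{2q+2}.
\]
With the upper sign for $m>1$ and the lower sign for $m<1$,
\[
Z'\le m\Lambda\int\frac\Gamma U\,\LL U\ \mp\ qY+\kappa\int U^\Lambda W^{-q}\xi^{2q},\qquad Y=\int\frac\Gamma W\,u .
\]
Let $q'=q\mp\varepsilon'$ with $\varepsilon'>0$ small, and write $\mp qY=-\varepsilon'Y\mp q'Y$. If $m>1$, then $u\ge\LL W$. If $m<1$, then $u=u(0)-\LL W$, and $\int\Gamma W^{-1}u(0)\le1$ by \eqref{small}. In both cases
\[
\mp q'Y\le-q'\int\frac\Gamma W\,\LL W+\kappa .
\]
Integrate by parts in the two terms that contain $\LL$. Apart from terms with $\nabla\xi$, we obtain $-\int\Gamma\,\mathsf q$, where, with $\mathbf u=\nabla\log U$ and $\mathbf w=\nabla\log W$,
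\[
\mathsf q=m\Lambda p\,|\mathbf u|^2-\big(m\Lambda q+q'(p+1)\big)\langle\mathbf u,\mathbf w\rangle+q'(q+1)|\mathbf w|^2 .
\]
Since $m\Lambda=mp+1$, for $q'=q$ this form is positive definite exactly when
\[
q\,(m-1)^2p^2<4m\Lambda(p-q).
\]
That inequality holds if $n(m-1)^2<m/55$, hence under our assumption on $m$. We fix $\varepsilon'$ so that the form remains positive definite, and absorb the terms with $\nabla\xi$. This gives
\[
Z'+\varepsilon'Y\le\kappa+\kappa\int\big(U^{p+1}+U^\Lambda\big)W^{-q}\xi^{2q}.
\]
Both $p+1$ and $\Lambda$ are at least $q(\Lambda+1)/(q+1)$, because $p+1\ge q/m$ and $\Lambda\ge q$. So the last integral is at most $2Y^{q/(q+1)}$. Therefore $Z'\le\kappa$, and $Z(t_0)\le\kappa$. On $E$ we have $U\ge P>k$ and $W\le2\tau_*$ at time $t_0$. Hence $\mu(E)\le\kappa\tau_*^qk^{-\Lambda}$.\qed

\section{Part II. Local upper bounds and positivity estimates}
\subsection{Upper bounds near a degeneracy}
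\begin{lem}\label{lem.upper}
Let $(q,s)$ be a decay pair with $q>n/2$, and let
\[
a_0=\frac{q-n/2}{s+n+4},\qquad\tau\in(0,1).
\]
Assume that $\int_{B_2}u(0)\rd\mu\le\tau^{q+1}$ if $m<1$, and that $w(0,0)\le\tau$ if $m>1$. Then $P\le\kappa\tau^{a_0}$ in $Q_{\sqrt\tau/2}$.
\end{lem}
\noindent\textbf{Proof. }If $m>1$, then $w$ is nonnegative and nondecreasing in time, and $|\LL w|\le1$. So (T3) gives $w\le\kappa\tau$ in $Q_{\sqrt\tau}$. In both cases, \eqref{decay} and \eqref{H} show that for $k\in(0,1)$ the set $\{P>k\}$ fills at most a fraction $\kappa\tau^{q-n/2}k^{-s}$ of $Q_{\sqrt\tau}$.

The function $(P-k)_+$ is a convex function of $u$. It is therefore a subsolution as in (T1), with $D=m(P\vee k)^{(m-1)/\overline m}$. Hence
\[
\sup_{Q_{\sqrt\tau/2}}(P-k)_+^2\le\kappa\,\tau^{q-n/2}k^{-s-n-2}.
\]
Choose $k=\tau^{a_0}$. The right-hand side is then $\kappa k^2$.\qed

\subsection{Positivity in the opposite case}
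\begin{lem}\label{lem.lower}
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]\itemsep1pt
\item Let $m<1$ and $\mu_0=\int_{B_2}u(0)\rd\mu>0$. Then $u\ge\kappa^{-1}\mu_0^{3/(m(1-m))}$ in $B_2\times[-\mu_0^2/\kappa,0]$.
\item Let $m>1$ and $w(0,0)>\tau>0$. Then $u\ge\varepsilon_0$ in $Q_{\varepsilon_0}$, where $\varepsilon_0>0$ depends on $\tau$ but not on $u$.
\end{enumerate}
\end{lem}
\noindent\textbf{Proof. }Let $\underline u\le u$ solve the Dirichlet problem in $B_R$ with $\underline u(t_*)=u(t_*)$, and let $\underline U=\underline u^m$. The values of $R$ and $t_*$ are chosen below. Integrating the equation,
\begin{equation}\label{green}
\int_t^{t'}\underline U=\mathsf G\underline u(t)-\mathsf G\underline u(t')\le\kappa R^2\qquad\text{for }t_*\le t<t'.
\end{equation}
Combined with the time monotonicity in (T4), this gives
\begin{equation}\label{abs}
\underline U(t)\le\kappa R^2/(t-t_*).
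\end{equation}

(i) Take $R=3$, and a cutoff $\phi$ equal to $1$ on $B_2$ and supported in $B_{5/2}$. The basic energy estimate bounds $\nabla U$ and $\nabla\underline U$ in $L^2$ on the support of $\phi$, for $t\ge-3$. So $\int u\phi$ and $\int\underline u\phi$ are $C^{1/2}$ functions of time, with norm at most $\kappa$.

Let $h=\mu_0^2/\kappa$ with $\kappa$ large, and let $t_*=-2h$. Then $\int\underline u(t)\phi\ge\mu_0/2$ for $t\in[-h,0]$. By (T3), $\mathsf G\underline u(t)\ge\mu_0/\kappa$ in $B_2$. By \eqref{abs}, $\mathsf G\underline u(t+L)\le\kappa/L$ for $L\ge1$. Choose $L=\kappa/\mu_0$ with $\kappa$ large. Then \eqref{green} and (T4) give, in $B_2$,
\[
\frac{\mu_0}\kappa\le\int_t^{t+L}\underline U\le L\Big(\frac{2L}h\Big)^{\frac m{1-m}}\underline U(t).
\]
Thus $u(t)\ge\kappa^{-1}\mu_0^{2/m+3/(1-m)}$, which implies (i).

(ii) Here $\kappa$ may depend on $\tau$. By (T3), $w(\cdot,0)\ge1/\kappa$ in $B_r$ for all small $r$. Since $U\le u\le1$, there is $t_*\in[-2,-1/\kappa]$ with $\fint_{B_r}u(t_*)\ge1/\kappa$. The time $t_*$ may depend on $r$, but $\kappa$ does not.

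Take $R=2r$. For $t\in[t_*/2,0]$, (T3), \eqref{green} and \eqref{abs} give
\[
\int_{t_*}^t\underline U\ge\frac{r^2}\kappa-\kappa\,r^{2+2/m}\qquad\text{in }B_r .
\]
Fix $r$ so small that the right-hand side is a positive number $2h$. Since $\underline U\le1$, (T4) yields
\[
h\le\int_{t_*+h}^t\underline U\le2\,(2/h)^{\frac m{m-1}}\,\underline U(t)\qquad\text{in }B_r .
\]
This proves (ii).\qed

\section{Part III. Harnack inequalities and H\"older continuity}
\subsection{Proof of Theorem \ref{thm.holder} and Corollary \ref{cor.opt}}
If $|m-1|\le1/(10\sqrt n)$ we use the decay pair $(20n,22n+2)$, for which $a_0\ge0.78$. Otherwise we use the pair with $q=n$, for which $a_0\ge e^{-Cn\cm}$. Define
\[
a_1=\frac{9a_0}{10\,\overline m},\qquad\frac1a=\frac1{a_1}+|1-m| .
\]
Then $a<1$ and \eqref{a.bounds} holds. By translation and scaling, it suffices to prove for solutions $0\le u\le1$ in $Q$ that
\begin{equation}\label{osc}
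\osc_{B_r\times(-\theta,0]}u\le\kappa\big(r^{\alpha\wedge2a}+\theta^a\big)\qquad\text{for all }r,\theta\in(0,1].
\end{equation}

\step{1}{An alternative.} Fix $\tau\in(0,1)$ so small that the bound of Lemma \ref{lem.upper} implies $u\le M_1:=r_0^{2a_1}$, where $r_0=\sqrt\tau/8$. This is possible because $a_1<a_0/\overline m$. The number $\tau$ depends on the medium, but $a_1$ does not. By Lemmas \ref{lem.upper} and \ref{lem.lower}, there is $\varepsilon_0>0$ such that every solution satisfies
\[
\text{(A)}\quad u\le M_1\ \text{ in }Q_{4r_0},\qquad\text{or}\qquad\text{(B)}\quad u\ge\varepsilon_0\ \text{ in }Q_{\varepsilon_0}.
\]
In case (B), Lemma \ref{lem.nondeg} gives
\begin{equation}\label{oscB}
\osc_{B_r\times(-\theta,0]}u\le\kappa(r^\alpha+\theta)\qquad\text{for all }r,\theta\in(0,1].
\end{equation}

\step{2}{Iteration.} Choose $r_1$ and $\Theta_1=M_1^{1-m}r_1^2$ with $\max\{r_1^2,\Theta_1\}=r_0^2$. Then
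\[
\min\{r_1^2,\Theta_1\}=r_0^2M_1^{|1-m|}=M_1^{1/a},\qquad\text{so that}\qquad M_1\le r_1^{2a},\quad M_1\le\Theta_1^a .
\]
Let $u_i(x,t)=M_1^{-i}u(r_1^ix,\Theta_1^it)$. If $0\le u_i\le1$ in $Q$ and $u_i$ satisfies (A), then $0\le u_{i+1}\le1$ in $Q$. Each $u_i$ solves \eqref{NDE} in a rescaled medium with the same constants.

Let $i_*\le\infty$ be the first index for which (B) holds. Given $r$ and $\theta$, let $i\le i_*$ be the largest index with $r\le r_1^i$ and $\theta\le\Theta_1^i$.

If $i<i_*$, the oscillation in \eqref{osc} is at most $M_1^i$. Moreover $r>r_1^{i+1}$ or $\theta>\Theta_1^{i+1}$, so $M_1^{i+1}\le r^{2a}+\theta^a$. If $i=i_*$, then \eqref{oscB} for $u_i$ bounds the oscillation by
\[
\kappa M_1^i\Big[(r/r_1^i)^{\alpha\wedge2a}+(\theta/\Theta_1^i)^a\Big]\le\kappa\big(r^{\alpha\wedge2a}+\theta^a\big).
\]
This proves \eqref{osc} and Theorem \ref{thm.holder}.\qed

\noindent\textbf{Proof of Corollary \ref{cor.opt}. }If \eqref{Ea} holds, apply Theorem \ref{thm.holder}. Conversely, let $h$ be harmonic, bounded and nonconstant in a ball. After an affine change of its values we may assume $\inf h=1/2$ and $\sup h=1$. Then $h^{1/m}$ is a stationary solution, and \eqref{holder} for it gives \eqref{Ea}.\qed

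\subsection{Proof of Theorem \ref{thm.harnack}}
We use the decay pair with $q=n$ and the continuous representative of $u$.

Let $m>1$. Lemma \ref{lem.upper} gives $U(0,0)\le\kappa\,w(0,0)^{a_0}$. After scaling, this is \eqref{harnack.p} with $\vartheta=a_0$.

Let $m<1$. Lemmas \ref{lem.upper} and \ref{lem.lower}(i) give
\[
u(0,0)\le\kappa\,\mu_0^{a_0/(n+1)}\le\kappa\Big(\inf_{B_2}u(\cdot,0)\Big)^{(1-m)\vartheta},\qquad\vartheta=\frac{m\,a_0}{3(n+1)} .
\]
We apply this, after scaling, around each $x\in B_R(x_0)$. Since $B_R(x_0)\subset B_{2R}(x)$, we obtain \eqref{harnack.f}.\qed

\section{Appendices}
\subsection{Appendix-A. The nondegenerate regime}
\begin{lem}\label{lem.nondeg}
Assume \eqref{Ea}, and let $\varepsilon_0\le u\le1$ in $Q_{\varepsilon_0}$. Then in $Q_{\varepsilon_0/8}$ the solution is Lipschitz in time and $C^\alpha$ in space. The bounds depend on $\varepsilon_0$ but not on $u$.
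\end{lem}
\noindent\textbf{Proof. }By (T2), $u$ is H\"older continuous with some exponent $\alpha_0>0$, and so is $d=mu^{m-1}$. Test the Steklov-averaged equation with a squared cutoff times the time difference quotient of $U$. This gives $\|U_t\|_{L^2(Q_{\varepsilon_0/2})}\le\kappa$.

Consider a small cylinder $Q_r$ with vertex in $Q_{\varepsilon_0/4}$, and let $d_0$ be the value of $d$ at the vertex. Let $Y$ solve
\[
Y_t-d_0\LL Y=(1-d_0/d)\,U_t\quad\text{in }Q_r,
\]
with zero data on the parabolic boundary. Testing with $Y_t$ gives $\|Y_t\|_2\le\kappa r^{\alpha_0}\|U_t\|_2$. Since $U_t=d\,\LL U$, the function $U-Y$ solves $f_t=d_0\LL f$. By difference quotients, so does its time derivative.

Let $\mathsf A(r)$ and $\mathsf O(r)$ be the $L^2$ average and the $L^2$ mean oscillation of $U_t$ on $Q_r$. By (T2) there is a fixed $\theta\in(0,1)$ such that
\[
\mathsf O(\theta r)\le\tfrac12\mathsf O(r)+\kappa r^{\alpha_0}\mathsf A(r),\qquad\mathsf A(\theta r)\le\mathsf A(r)+\kappa\,\mathsf O(r).
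\]
Sum these along $r=\theta^i\bar r$ for $i\le I$. We get
\[
\max_{i\le I}\mathsf A(\theta^i\bar r)\le\kappa\mathsf A(\bar r)+\kappa\bar r^{\alpha_0}\max_{i\le I}\mathsf A(\theta^i\bar r).
\]
For a small fixed $\bar r$ the last term can be absorbed. Hence $U_t$ is bounded in $Q_{\varepsilon_0/4}$.

It follows that $|\LL U(t)|\le\kappa$ for a.e.\ $t$. Let $h_i$ be the harmonic replacement of $U(t)$ in the ball of radius $2^{-i}\bar r$ around a given point. By (T3), $|U-h_i|\le\kappa4^{-i}$ on that ball. Apply \eqref{Ea} to $h_0$ and to the differences $h_{i+1}-h_i$. The oscillation of $U(t)$ on the concentric ball of radius $r$ is then at most
\[
\kappa r^2+\kappa\sum_{i\ge0}4^{-i}(2^ir)^\alpha\le\kappa r^\alpha .
\]
The lemma follows, since $u$ is a smooth function of $U$ in this range.\qed

\subsection{Appendix-B. Proof of Theorem \ref{thm.sharp}}
We use the self-similar form of \cite{K,PZ}. Let $m,\mathsf a\le1/2$ and $b=(1-(1-m)\mathsf a)/2$, so that $\mathsf c:=1/b\in(2,4]$. The function $u=|t|^{\mathsf a}f(|x|\,|t|^{-b})$ solves the equation if
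\[
(f^m)''+\frac{n-1}r(f^m)'=-\mathsf af+brf',\qquad f(0)=1,\quad f'(0)=0 .
\]
It suffices to show that the local solution $f$ is global, positive and decreasing. Set
\[
V=-m\frac{rf'}f,\qquad X=\frac bm\,r^2f^{1-m},\qquad Y=\frac{1-m}m\Big(V+\frac{m\mathsf a}b\Big).
\]
With dots denoting derivatives in $\log r$,
\[
\dot X=X(\mathsf c-Y),\qquad\dot Y=Y(X-g),\qquad g=\frac{V(n-2-V)}{V+m\mathsf a/b}.
\]
For small $r$ we have $V>0$, and $\dot V>0$ wherever $V=0$. So $V$ stays positive, and $Y\ge\mathsf a$. As long as $V<n-2$, we have $0<g<n$. We work on that interval.

Consider a maximal interval on which $Y<\mathsf c$. It begins either at $r=0$ or at a point where $\dot Y\le0$. In both cases it begins with $X\le n$, and $X$ increases on it. Once $X\ge2n$,
\[
\big(\tfrac12X+Y-\mathsf c\log Y\big)^{\displaystyle\cdot}=(\mathsf c-Y)\big(g-\tfrac12X\big)\le0 .
\]
Using $\mathsf a\le Y\le\mathsf c$, we deduce $X\le C(n+\log(1/\mathsf a))$. This bound holds everywhere, since $X$ does not increase when $Y\ge\mathsf c$.

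On an interval on which $Y>\mathsf c$,
\[
\big(X+Y-\mathsf c\log Y\big)^{\displaystyle\cdot}=g\,(\mathsf c-Y)\le0 .
\]
Hence also $Y\le C(n+\log(1/\mathsf a))$. With $\mathsf a=e^{-c_0n/m}$ we obtain
\[
V\le2mY\le C(m+c_0)\,n\le\frac{n-2}2 ,
\]
provided $c_0$, and then $m_0$, are small absolute constants. So $V$ never reaches $n-2$, and $f$ is global, positive and decreasing.

Finally, $u\le1$ for $t\in(-1,0)$. Estimate \eqref{holder} at $x=y=0$, on cylinders whose top time tends to $0$, forces $a\le\mathsf a$.\qed

\end{document}
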